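\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\smallskip\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\par\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A criterion for localization in finite coupled map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} -- We determine when arbitrarily weak diffusive coupling produces localized invariant measures in a finite strongly connected network of piecewise expanding maps with fixed turning points. Under a nondegeneracy condition, the answer depends only on the order of the weakly expanding fixed maxima and minima, and on whether the graph has an even directed cycle. When there is no localization, the Sinai-Bowen-Ruelle measure is unique and lies within $O(\ep\log^2\ep)$ of the product measure.

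\section{Introduction}

The ergodic theory of coupled map lattices (CML) began with \cite{BS}. For mixing piecewise expanding local maps with slopes larger than $2$, weak coupling preserves the statistical properties of the uncoupled system, even on infinite lattices \cite{KK,KL}. For finite networks, Blank \cite{B} replaced the slope condition by the absence of periodic singular points (see \cite{Ku} for cyclic chains). He also found maps with two fixed singular points for which coupling of strength $\ep$ creates Sinai-Bowen-Ruelle (SBR) measures with supports of diameter $O(\ep)$. He left open the problem of necessary conditions for this \emph{localization}, and stated without proof that a single fixed singular point cannot cause it. We give a necessary and sufficient condition.

For one interval map the instability goes back to Keller's W-shaped example \cite{K}; see also \cite{BK}. It is governed by the sum of the reciprocal slopes on the two sides of a fixed turning point. When this sum is less than $1$, a uniform Lasota--Yorke inequality is available \cite{EG}. Otherwise the invariant densities of nearby maps can have singular limits \cite{EM,Li,KB}. Our stability results concern this second, unstable range, which to our knowledge no earlier stability theorem for CML covers.

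The mechanism is as follows. A fixed maximum with small slopes becomes a trap when the graph of the map is raised, and a fixed minimum does so when the graph is lowered. In a CML the shift at a node is supplied by its neighbours. We show that chaotic neighbours cannot maintain a trap by themselves, so the trapped nodes have to support one another. The main difficulty is that the shift fluctuates and passes through zero, which creates temporary traps of arbitrarily small size.

Let $X=[0,1]$ and let $f:X\to X$ be continuous. We assume that finitely many \emph{singular points} divide $X$ into intervals on whose closures $f$ is a $C^2$ diffeomorphism, that $\inf|(f^n)'|>1$ for some $n$, and that every interval is mapped onto $X$ by some iterate. Then $f$ has a unique absolutely continuous invariant probability measure (acim) $\mu$. It has full support and a density of bounded variation, and the images of every density converge to it in $L^1$ \cite{LY,HK}.

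Put $\kappa(x)=|f'(x-)|^{-1}+|f'(x+)|^{-1}$ at turning points (interior local extrema), and $\kappa(x)=\max_\pm|f'(x\pm)|^{-1}$ elsewhere.

\begin{definition}
A \emph{weak point} is a fixed turning point $c$ with $\kappa(c)\ge1$. It is a \emph{peak} if it is a local maximum, and a \emph{valley} otherwise. The set of weak points is denoted by $W$.
\end{definition}

We assume throughout that $s(c):=\min_\pm|f'(c\pm)|>1$ for $c\in W$, and that the product of $\kappa$ along every other periodic orbit is less than $1$. The latter is automatic for orbits without singular points.

\begin{definition}
Let $\Gamma=(\gamma_{ij})$ be a nonnegative $d\times d$ matrix, $d\ge2$, with zero diagonal and row sums $\gamma_i\le1$. The CML is the map $F_\ep:X^d\to X^d$,
$$(F_\ep x)_i=f(x_i)+\ep\sum_j\gamma_{ij}\bigl(f(x_j)-f(x_i)\bigr).$$
If $\gamma_{ij}>0$, we call $j$ an \emph{input} of $i$ and draw an arc from $j$ to $i$.
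\end{definition}

This is the coupling of \cite{B}, with the irrelevant diagonal of the stochastic matrix removed. Let $P=P_\ep$ be the Perron--Frobenius operator of $F_\ep$, let $h_0$ be the density of $\mu^{\otimes d}$, and let $\|\cdot\|$ be the $L^1$ norm.

\begin{definition}
The CML is \emph{stable} if for all small $\ep>0$ there is a density $h_\ep$ such that $\|P^nh-h_\ep\|\to0$ for every density $h$, and $\|h_\ep-h_0\|\to0$ as $\ep\to0$. It is \emph{localized} if for all small $\ep>0$ some box with sides of order $\ep$ is mapped into its own interior.
\end{definition}

These properties exclude each other, and a stable CML has exactly one SBR measure.

We need a transversality condition on short returns to a weak point. For $c\in W$ let $\tau_c(y)=f'(c\pm)y$ for $\pm y\ge0$, and let $\ell(c)\ge1$ be the largest integer with $s(c)^{\ell(c)}\le2$. Given a node $i$ and $z\in X^d$, put
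\begin{equation}\label{Y}
Y_0=0,\qquad Y_{n+1}=\tau_c(Y_n)+\sum_j\gamma_{ij}(f^{n+1}z_j-c).
\end{equation}
An integer $1\le l\le\ell(c)$ is a \emph{return} if $Y_l=0$ and $f^{l-1}z_j\ne c$ for some input $j$.

\begin{definition}
The pair $(f,\Gamma)$ is \emph{nondegenerate} if, for all $i,c,z$ and every return $l$, there is an input $j$ of $i$ such that $z_j\notin W$ and
\begin{equation}\label{trans}
\sum_{n=0}^{l-1}\sigma_{n+1}\cdots\sigma_{l-1}\,\omega_0\cdots\omega_n\ne0
\end{equation}
for all choices of one-sided derivatives $\sigma_n$ of $\tau_c$ at $Y_n$ and $\omega_n$ of $f$ at $f^nz_j$.
\end{definition}

\begin{remark}\label{rem}\rm
Call $\Gamma$ \emph{nonresonant} if $\sum_j\gamma_{ij}(c_j-c)\ne0$ whenever $c\in W$ and the inputs $j$ of a node $i$ are assigned weak points $c_j$, not all equal to $c$. Every $\Gamma$ is nonresonant if $|W|\le2$. In general, for a given graph, the condition removes finitely many hyperplanes of weights. Nonresonance implies nondegeneracy in each of two cases:
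\begin{itemize}
\item[(a)] $s(c)>\sqrt2$ for all $c\in W$;
\item[(b)] $f$ is piecewise linear and its distinct slopes are algebraically independent.
\end{itemize}
Indeed, in case (a) we have $l=1$. In case (b), the sum in (\ref{trans}) and the sum $\sum_n\sigma_{n+1}\cdots\sigma_{l-1}$ are polynomials with positive integer coefficients in the signed slopes. So in both cases neither sum vanishes. If all inputs had $z_j\in W$, then $Y_l$ would be the second sum multiplied by $\sum_j\gamma_{ij}(z_j-c)$, and $l$ would not be a return.
\end{remark}

Our main result is the following. Two opposite arcs count as an even cycle.

\begin{theorem}\label{main}
Let the graph be strongly connected, let $(f,\Gamma)$ be nondegenerate, and let $\kappa(c)\ne1$ for $c\in W$. The CML is localized if
\begin{itemize}
\item[$(*)$] there are a peak $c$ and a valley $c'>c$, and either the graph has an even directed cycle or $(c,c')$ contains a third weak point.
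\end{itemize}
If $(*)$ fails, the CML is stable.
\end{theorem}

It follows from two statements which hold for every graph. A \emph{pattern} is a map $\pi:S\to W$ on a possibly empty set $S$ of nodes. It is \emph{self-supporting} if, for each $i\in S$, the number
$$b_i=\sum_{j\in S}\gamma_{ij}(\pi_j-\pi_i)$$
is positive when $\pi_i$ is a peak and negative when $\pi_i$ is a valley. Let $\nu_\pi$ be the product measure with factors $\delta_{\pi_i}$ for $i\in S$ and $\mu$ for $i\notin S$.

\begin{theorem}\label{limits}
Let $(f,\Gamma)$ be nondegenerate. Then $F_\ep$ has an acim for all small $\ep$. Every weak limit of acims as $\ep\to0$ is a convex combination of measures $\nu_\pi$ with $\pi$ self-supporting.
\end{theorem}

\begin{theorem}\label{stable}
Let $(f,\Gamma)$ be nondegenerate, and suppose that only the empty pattern is self-supporting. Then the CML is stable. There is $C=C(f,\Gamma)$ such that, for small $\ep$ and every density $h$ of bounded variation,
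$$\|P^nh-h_\ep\|\le Ce^{-n/(C|\log\ep|)}\var h,\qquad \|h_\ep-h_0\|\le C\ep\log^2\ep .$$
\end{theorem}

\begin{corollary}\label{cor}
Let $|W|\le2$ and $s(c)>\sqrt2$ for $c\in W$.
\begin{itemize}
\item[(a)] Unless $W$ consists of a peak lying below a valley, the CML is stable for every $d$ and every $\Gamma$.
\item[(b)] If $W$ consists of a peak below a valley, both with $\kappa>1$, then a strongly connected CML is localized when its graph has an even directed cycle, and stable otherwise.
\end{itemize}
\end{corollary}

Part (a) proves Blank's assertion about a single fixed singular point for these maps. In case (b), a one-way ring is localized for even $d$ and stable for odd $d$.

Unlike \cite{B}, we take the local maps continuous and identical. Unlike \cite{KL}, we do not obtain constants independent of $d$. We do not settle stability for degenerate pairs, or for orbits of period at least $2$ along which the product of $\kappa$ is at least $1$.

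\section{Functions of weighted bounded variation}

Below, $C$ denotes constants depending only on $f$ and $\Gamma$, and $\ep$ is small. Functions on $X^d$ are extended by zero. For a function $h$ of bounded variation and a weight $\phi\ge0$ on $X$, put
$$\var_ih=\int d|\partial_ih|,\qquad \var h=\sum_i\var_ih,\qquad \var_\phi h=\sum_i\int\phi(x_i)\,d|\partial_ih|.$$
We use the standard facts that $|\partial_ih|$ is the integral of the one-dimensional variation measures on lines in direction $i$, that the coarea formula holds, and that $\{\var h\le M\}$ is compact in $L^1$. Writing $\hat x$ for the coordinates other than $x_i$, define the traces
$$\Tr_{i,c}h=\int\sum_\pm|h(c\pm,\hat x)|\,d\hat x=\lim_{\zeta\to0}\frac1\zeta\int_{|x_i-c|<\zeta}|h|,\qquad \Tr h=\sum_{i}\sum_{c\in W}\Tr_{i,c}h .$$
Both $\|h\|$ and $\Tr h$ are at most $C\var h$.

Let $r(x)$ be the distance from $x$ to $W$ (with $r\equiv1$ if $W$ is empty), and let $\Lambda=\sup|f'|$. Fix $\delta>0$ and $\lambda>1$ such that the $2\Lambda\delta$-neighbourhoods of the weak points are disjoint, lie in $X$, contain no other singular points, and have $|f'|\ge\lambda$. Then
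\begin{equation}\label{dist}
\lambda r(x)\le r(fx)=|f'(x)|\,r(x)\bigl(1+O(r(x))\bigr)\qquad\text{if }0<r(x)\le\delta .
\end{equation}
Put $\lambda_1=(1+\lambda)/2$ and $R=1+2/(\lambda-1)$. The coupling moves each coordinate by at most $\ep$, so for $c\in W$
\begin{equation}\label{escape}
|(F_\ep x)_i-c|\ge\lambda_1|x_i-c|\qquad\text{if }R\ep\le|x_i-c|\le\delta .
\end{equation}
Finally, with $\alpha=1/|\log\ep|$ and $\psi(r)=1/\log(e/r)$, put
$$v=r\bigl(\psi(r)^2+\alpha r^\alpha\bigr),\qquad D(h)=\var_vh+\ep\var h+\|h\| .$$
The weight $v$ is bounded below away from $W$, uniformly in $\ep$.

\begin{lemma}\label{weights}
There are constants $\theta<1$ and $c_0>0$, a Lipschitz weight $w>0$ independent of $\ep$, and a weight $u\ge0$ which vanishes on $W$ and is Lipschitz uniformly in $\ep$, such that on $X\setminus W$
$$\kappa\cdot w\circ f\le\theta w,\qquad \kappa\cdot u\circ f\le u-2c_0v,\qquad u\le C(|\log\ep|\,v+\ep).$$
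\end{lemma}

\pf Let $\hat\kappa=\kappa$ off $W$, and $\hat\kappa(c)=1/s(c)$ on $W$. An orbit meets each nonperiodic singular point at most once. After meeting a periodic one, it follows a cycle on which the product of $\hat\kappa$ is less than $1$. On stretches free of singular points that product is $1/|(f^n)'|$. Hence $\sup\prod_{n<p}\hat\kappa\circ f^n<1$ for some $p$.

Being upper semicontinuous, $\hat\kappa$ is a decreasing limit of Lipschitz functions. By compactness one of them, $k$, satisfies $\prod_{n<p}k\circ f^n\le\theta^p$ for some $\theta<1$. Then $w=\sum_{n<p}\theta^{-n}\prod_{q<n}k\circ f^q$ satisfies $k\cdot w\circ f\le\theta w$.

Let $u_0=r(3-\psi(r)-r^\alpha)$, so that $r\le u_0\le3r$. By (\ref{dist}), for $0<r<r_0$ with $r_0$ small and independent of $\ep$,
$$u_0-\frac{u_0\circ f}{|f'|}\ge r\bigl(\psi(\lambda r)-\psi(r)+(\lambda^\alpha-1)r^\alpha\bigr)-Cr^2\ge\frac{\log\lambda}2\,v .$$
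Take $u=\min(w,K_0u_0)$ with $K_0r_0>\max w$. Where $u=w$, the second inequality follows from the first, since $v\le2$. Elsewhere $r<r_0$ and it follows from the last display. The third inequality holds because $r^\alpha\ge1/e$ for $r\ge\ep$. \eop

We increase $\theta<1$, if necessary, so that
\begin{equation}\label{theta}
(\theta s(c))^{\ell(c)+1}>2\qquad(c\in W).
\end{equation}

\begin{lemma}\label{onestep}
We have $\var Ph\le C\var h$ and $\|Ph-P_0h\|\le C\ep\var h$. Moreover, for some $\theta_1<1$,
\begin{align}
\var_wPh&\le\theta_1\var_wh+C\Tr h+C\|h\|,\label{LYw}\\
\var_uPh&\le\var_uh-c_0\var_vh+C\ep\var h+C\|h\|.\label{LYu}
\end{align}
\end{lemma}

\pf Let $(\phi,\tilde\phi)$ be $(w,\theta w)$ or $(u,u-2c_0v)$, and let $L$ be the Perron--Frobenius operator of $f$. Fix $r_1>0$ such that $r>r_1$ at the singular points outside $W$. We claim that in dimension one, for each $\eta>0$,
\begin{equation}\label{1d}
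\var_\phi Lh\le\int\bigl(\tilde\phi+\eta{\bf1}_{\{r\ge r_1\}}\bigr)\,d|h'|+\sum_{c\in W}\phi(c)\sum_\pm|h(c\pm)|+C_\eta\|h\| .
\end{equation}
The interiors of the branches and the endpoints of $X$ contribute at most $\int\kappa\cdot\phi\circ f\,d|h'|+C\|h\|$, the integral being taken over nonsingular points. At a singular point $b$ put $A_\pm=\phi(fb)/|f'(b\pm)|$. A turning point contributes at most $\sum_\pm A_\pm|h(b\pm)|$. For $b\in W$ we keep this term. For $b\notin W$ we use
$$|h(b-)|\le|h'|\bigl([b,b+\zeta)\bigr)+\|h\|/\zeta$$
and the symmetric bound for $|h(b+)|$. For small $\zeta$, the total coefficient of $|h'|$ near $b$ is then at most $A_-+A_++\eta/2\le\tilde\phi+\eta$. (This use of the sum of reciprocal slopes follows \cite{EG}.) If $b$ is not a turning point and, say, $A_-\ge A_+$, its contribution is
$$|A_-h(b-)-A_+h(b+)|\le(A_--A_+)|h(b-)|+A_+|h'|(\{b\}),$$
and the coefficient is at most $A_-+\eta/2\le\tilde\phi+\eta$. This proves (\ref{1d}).

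The operator $P_0$ is the product of $d$ copies of $L$, one in each variable. The copies acting on variables other than $x_i$ commute with $\partial_i$ and do not increase $\int\phi(x_i)\,d|\partial_ih|$. So (\ref{1d}) can be integrated over $\hat x$ and summed over $i$.

Next, $P=QP_0$, where $Q$ is the push-forward by a linear map $\Phi=I+O(\ep)$. Since $\partial_iQh=\sum_j(\Phi^{-1})_{ji}\Phi_*\partial_jh$ and $\phi$ is Lipschitz, $\var_\phi Qh\le\var_\phi h+C\ep\var h$. Taking $\eta$ small gives (\ref{LYw}) and (\ref{LYu}), and hence $\var Ph\le C\var h$. Finally, $\|Qh-h\|\le C\ep\var h$ follows by differentiating in $\ep$ for smooth $h$, and then by approximation. \eop

We shall also need an anisotropic form of the $L^1$ Hardy inequality in the plane.

\begin{lemma}\label{hardy}
Let $y$ and $G$ be measurable functions on a rectangle in the $(\xi,t)$-plane. Suppose that, for all $\zeta>0$,
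\begin{itemize}
\item[(i)] the set $\{|y|<\zeta,\ |G|<\zeta\}$ has area at most $M\zeta^2$;
\item[(ii)] every line $t={\rm const}$ meets $\{|G|<\zeta\}$ in length at most $\beta\zeta$.
\end{itemize}
Then every compactly supported $g\ge0$ of bounded variation satisfies
$$\int_{|y|<|G|}\frac g{|G|}\le\beta\Bigl(2+\log^+\frac M{\beta^2}\Bigr)\var_\xi g+\beta\var_tg .$$
\end{lemma}

\pf By the coarea formula we may take $g={\bf1}_A$, with $A$ of positive area. Put $p=\var_\xi g$ and $q=\var_tg$. Up to null sets, the projections of $A$ on the $t$-axis and the $\xi$-axis have lengths at most $p$ and $q$ respectively. Writing $1/|G|=\int_{|G|}^\infty\zeta^{-2}d\zeta$, we bound the integral by
$$\int_0^\infty\min\Bigl(M,\frac{\beta p}\zeta,\frac{pq}{\zeta^2}\Bigr)d\zeta\le\beta p\Bigl(2+\log^+\frac{Mq}{\beta^2p}\Bigr).$$
It remains to use $p\log^+(q/p)\le q$. \eop

\section{Operator approach for CML. Traces at weak points}

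In this section and the next, $(f,\Gamma)$ is nondegenerate. The trace in (\ref{LYw}) is the term that obstructs the usual Lasota--Yorke inequality. The following lemma controls it.

\begin{lemma}\label{trace}
For every $\eta>0$ there are $m$ and $C_\eta$ such that, for all small $\ep$ and all $h$ of bounded variation,
$$\ep\Tr P^mh\le\eta D(h)+C_\eta\|h\| .$$
\end{lemma}

\pf We may assume $h\ge0$. It suffices to estimate one trace $\Tr_{i,c}$, for all large $m$ in an arithmetic progression independent of $i$ and $c$. Reflecting $X$ if necessary, we take $c$ to be a peak. Write $\tau,s,\ell$ for $\tau_c,s(c),\ell(c)$, and $x(n)=F_\ep^nx$.

\smallskip\noindent{\it Step 1. Reduction to a small box.}
A Lipschitz partition of unity independent of $\ep$ changes the sum of the norms $D$ only by a multiple of $\|h\|$. By compactness we may therefore fix $m$ and $x^*\in X^d$, and suppose that $h$ is supported in an arbitrarily small box $U$ around $x^*$, independent of $\ep$. Put $x_j^*(n)=f^nx_j^*$. Constants $C_*$ may depend on $m$ and $x^*$, while constants $C$ may not. The symbol $o(1)$ refers to $\operatorname{diam}U+\ep\to0$.

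If $x_i^*(m)\ne c$, the trace vanishes. Suppose $x_i^*(m)=c\ne x_i^*$. Then $x_i^*\notin W$. On each line in direction $i$ in $U$, the function $x_i(m)$ has at most $2^m$ intervals of monotonicity, and its derivative is bounded away from zero. So the trace is at most $C_*\var_ih\le C_*\var_vh$, which suffices for small $\ep$.

There remains the case $x_i^*=c$. Put $y_n=(x_i(n)-c)/\ep$. By (\ref{escape}), only the set $U\cap\{|y_0|\le R\}$ contributes, and we work on this set. We have
\begin{equation}\label{y}
y_{n+1}=\frac{1-\ep\gamma_i}\ep\bigl(f(x_i(n))-c\bigr)+\sum_j\gamma_{ij}\bigl(f(x_j(n))-c\bigr)=:\tau(y_n)+a_n ,
\end{equation}
where $a_n=\sum_j\gamma_{ij}(x_j^*(n+1)-c)+o(1)$. Changing one initial coordinate by $\zeta$ changes, up to time $m$, that coordinate by at most $C_*\zeta$ and the others by at most $C_*\ep\zeta$. In particular, $a_n$ is $o(1)$-Lipschitz in $t:=y_0$.

\smallskip\noindent{\it Step 2. Choice of times.}
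Call $k\in\{1,\dots,m\}$ \emph{idle} if $|x_j^*(k-1)-c|<\delta$ for all inputs $j$. Call the other times in $\{0,\dots,m\}$ \emph{active}. At an idle time, all terms in the middle expression of (\ref{y}) for $y_k$ are nonpositive. Hence
\begin{equation}\label{idle}
y_k=0\ \Longrightarrow\ y_{k-1}=0\qquad(k\text{ idle}).
\end{equation}

For each $l\le\ell$, consider the points $z$ with $Y_l=0$ and $|f^{l-1}z_j-c|\ge\delta$ for some input $j$. They form a compact set. Every choice of one-sided derivatives at a point near $z$ is close to a choice at $z$. So there is $\delta'\in(0,\delta)$, depending only on $f$ and $\Gamma$, such that each of these points has an input $j$ for which $r(z_j)$ and the moduli of all sums (\ref{trans}) are at least $\delta'$. We call such an input \emph{transversal}.

For an input $j$, let $t_j$ be the first $n$ with $r(x_j^*(n))\ge\delta'$, or $\infty$ if there is none. Fix an integer $B\ge2$ with $\theta^B\le1/4$, and let $m$ be a multiple of $B^d$. The $d$ intervals $(\Delta,B\Delta]$ with $\Delta=m/B,\dots,m/B^d$ are disjoint, and there are fewer than $d$ inputs. Choose $\Delta$ whose interval contains none of the numbers $m-t_j$, and put $m'=m-\Delta$. Then
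\begin{equation}\label{gap}
t_j<m'\ \Longrightarrow\ m-t_j>B\Delta .
\end{equation}

Suppose that $q<p\le m'$ are active and that $l=p-q$ is a return for $z=x^*(q)$. For each choice of one-sided derivatives $\sigma_n$ of $\tau$ at $Y_n$, we call
$$G=\sum_{n=0}^{l-1}\sigma_{n+1}\cdots\sigma_{l-1}\,a_{q+n}$$
a \emph{return function} with ends $q$ and $p$. Each time is an end of at most $C$ return functions.

\smallskip\noindent{\it Step 3. Transversality.}
Let $G$ be a return function and $k\in\{q,p\}$. We claim that $y_k$ and $G$ have no common zero on almost every line in direction $i$, and that
\begin{equation}\label{H}
\theta^{m-k}\int d\hat x\int_{|y_k|<|G|}\frac h{|G|}\,dt\le Cm^3\theta^{B\Delta}D(h)/\ep .
\end{equation}

Let $j$ be a transversal input for $x^*(q)$, so that $t_j\le q<m'$. Freeze all initial coordinates except $t$ and $\xi=x_j-x_j^*$. Put $\xi_n=x_j(n)-x_j^*(n)$. Let $\omega_n$ be the one-sided derivative of $f$ at $x_j^*(n)$ on the side given by the sign of $\xi_n$. By Step 1, the functions
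$$\xi_{n+1}-\omega_n\xi_n\qquad\text{and}\qquad a_n-\gamma_{ij}\omega_n\xi_n$$
are $o(1)$-Lipschitz on the whole $(\xi,t)$-rectangle.

Now fix the signs of all $\xi_n$ and $y_n$, $n<m$. Where these signs occur, $(G,y_k)$ is the sum of a linear map and a map which is $o(1)$-Lipschitz on the whole rectangle. The linear map is triangular. Its first component depends only on $\xi$, with a coefficient of modulus at least
\begin{equation}\label{coef}
\gamma_{ij}\delta'\,|\omega_0\cdots\omega_{q-1}|\ge C^{-m}.
\end{equation}
The coefficient of $t$ in its second component has modulus at least $1$. So the sum is injective and its Jacobian has modulus at least $C^{-m}$. There are at most $4^m$ choices of signs. Hence condition (i) of Lemma \ref{hardy} holds with $M=C^m$, and there are finitely many common zeros in each rectangle. The first claim follows by Fubini's theorem.

To check (ii), fix $t$. Cut the $\xi$-interval according to the sign of $\xi_n$ for $q\le n<p$, and for those $n<q$ at which $x_j^*(n)$ is a turning point. By induction on $n$, each choice of these signs gives at most one interval, on which the $\xi_n$, $n\le p$, are monotone. On this interval $G$ is monotone, with slope at least half the left side of (\ref{coef}). Summing the reciprocals of the smallest slopes gives (ii) with the constant $C\prod_{n<q}\kappa(x_j^*(n))$.

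By (\ref{dist}), the product over $n<t_j$ is at most $Cr(x_j^*)$. The orbit avoids $W$ up to time $q$, so by Lemma \ref{weights} the remaining product is at most $C\theta^{q-t_j}$. Thus we can take
$$\beta=C\theta^{q-t_j}r(x_j^*).$$
Since $r(x_j^*)\ge\delta'\Lambda^{-m}$, we have $\log^+(M/\beta^2)\le Cm$, and $r(x_j^*)\le Cm^2v(x_j)$ on $U$. Apply Lemma \ref{hardy} and integrate over the frozen coordinates. As $dt=dx_i/\ep$, the double integral in (\ref{H}) is at most
$$C\beta\bigl(m\ep^{-1}\var_jh+\var_ih\bigr)\le Cm^3\theta^{q-t_j}D(h)/\ep .$$
Now (\ref{H}) follows from $k-q\le\ell$ and (\ref{gap}).

\smallskip\noindent{\it Step 4. Counting folds.}
For a small constant $\rho_*\le1$ depending on $m$ and $x^*$, and for active $k$, put
$$\rho_k=\min\Bigl(\rho_*,\ \min_G\frac{|G|}{2\Lambda^\ell}\Bigr),\qquad E_k=\{|y_k|<\rho_k\},$$
where $G$ runs over the return functions with an end at $k$. Then
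\begin{equation}\label{disj}
E_q\cap E_p=\emptyset\qquad\text{for active }q<p\le m'\text{ with }l=p-q\le\ell .
\end{equation}
Indeed, at a common point the numbers $y_{q+n}$, $0\le n\le l$, are within $C\rho_*+o(1)$ of the numbers $Y_n$ in (\ref{Y}) for $z=x^*(q)$. For small $\rho_*$ this forces $Y_l=0$, and $y_{q+n}$ has the sign of $Y_n$ whenever $Y_n\ne0$. The slopes $\sigma_n$ of $\tau$ at $y_{q+n}$ therefore define a return function, and $y_p=G+\sigma_0\cdots\sigma_{l-1}y_q$. This gives $|G|\le|y_p|+\Lambda^\ell|y_q|<|G|$, a contradiction.

Fix a typical line in direction $i$, with parameter $t$, and let $V$ be the variation of $h$ on it. Let $Z_k$ be the set of zeros of $y_k$ in $[-R,R]$. By Step 3, $Z_k\subset E_k$ for active $k$. The points of $Z_0\cup\dots\cup Z_{k-1}$ cut $[-R,R]$ into \emph{laps}. On each lap, $J_k=\prod_{n<k}|\tau'(y_n)|$ is constant and, by (\ref{y}), $y_k$ is monotone with $J_k/2\le|y_k'|\le2J_k$. In particular, the sets $Z_k$ are finite by induction. Put
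$$T_k=\sum_{z\in Z_k}\sum_\pm\frac h{J_k}(z\pm),\qquad H_k=\int_{E_k}\frac h{\rho_k}\,dt .$$
The limit formula for the trace, with domination by $C_*V$, gives
\begin{equation}\label{TrT}
\Tr_{i,c}P^mh\le2\int T_m\,d\hat x .
\end{equation}
At idle times, $T_k\le s^{-1}T_{k-1}\le\theta T_{k-1}$ by (\ref{idle}).

Let $k$ be active. From $z\in Z_k$, move in either direction up to the first point $e$ at which the lap ends or $|y_k|=\rho_k$. The resulting open intervals are disjoint and lie in $E_k$. They do not reach $\pm R$, where $|y_k|\ge R>1$. On each of them, the function $\chi=1-|y_k|/\rho_k$ satisfies $0\le\chi\le1$, $\chi(z)=1$ and $|\chi'|\le3J_k/\rho_k$. Moreover, $\chi(e)=0$ unless $e\in E_k\cap Z_q$ for some $q<k$, and by (\ref{idle}) this $q$ can be taken active. Bound $h(z\pm)$ by the variation of $h\chi$ on the interval plus its limit at $e$, divide by $J_k$, and sum. Since $J_k\ge s^{k-q}J_q$, we obtain
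\begin{equation}\label{renew}
T_k\le s^{-k}V+3H_k+\sum_{\text{active }q<k}s^{q-k}\sum_{e\in Z_q\cap E_k}\sum_\pm\frac h{J_q}(e\pm).
\end{equation}

Multiply by $\theta^{-k}$ and sum over active $k\le m'$. For a given $e\in Z_q\subset E_q$, the active times $k\in[q,m']$ with $e\in E_k$ are at least $\ell+1$ apart, by (\ref{disj}). Hence the last term contributes at most
$$\sum_{n\ge1}(\theta s)^{-n(\ell+1)}\cdot\sum_{\text{active }q\le m'}\theta^{-q}T_q .$$
The first factor is less than $1$ by (\ref{theta}), so this term can be absorbed on the left. The sum of $\theta^{-k}T_k$ over active $k\le m'$ is thus at most $C\Sigma$, where $\Sigma=V+\sum_{\text{active }k}\theta^{-k}H_k$. By (\ref{renew}), including one more active time at most doubles the sum and adds $3\Sigma$. Therefore
\begin{equation}\label{Tm}
T_m\le C2^\Delta\Bigl(\theta^mV+\sum_{\text{active }k}\theta^{m-k}H_k\Bigr).
\end{equation}

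Finally,
$$H_k\le\rho_*^{-1}\int h\,dt+C\sum_G\int_{|y_k|<|G|}\frac h{|G|}\,dt,$$
with $G$ running over the return functions with an end at $k$. Combining this with (\ref{H}), (\ref{TrT}), (\ref{Tm}) and $m\ge B\Delta$, we get
$$\ep\Tr_{i,c}P^mh\le Cm^4(2\theta^B)^\Delta D(h)+C_*\|h\|\le Cm^42^{-m/B^d}D(h)+C_*\|h\| .$$
The first coefficient does not depend on $x^*$ and tends to zero as $m\to\infty$. \eop

We can now prove a substitute for the uniform Lasota--Yorke inequality. It holds whether or not the CML is localized.

\begin{lemma}\label{sum}
There is $A$ such that, for all small $\ep$, all $N\ge1$ and all $h$ of bounded variation,
$$\sum_{n<N}D(P^nh)\le A\bigl(|\log\ep|\,D(h)+N\|h\|\bigr).$$
\end{lemma}

\pf Sum (\ref{LYw}) and (\ref{LYu}) along the orbit of $h$, and use $\var_uh\le C|\log\ep|D(h)$. This gives
$$\sum_{n<N}D(P^nh)\le C_1\Bigl(|\log\ep|\,D(h)+N\|h\|+\ep\sum_{n<N}\Tr P^nh\Bigr)$$
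with $C_1=C_1(f,\Gamma)$. Apply Lemma \ref{trace} with $\eta=1/(2C_1)$ to the terms with $n\ge m$, and absorb the resulting sum on the left. For $n<m$ use $\ep\Tr P^nh\le C^mD(h)$. \eop

\section{Operator approach for CML. The limit of weak coupling}

\begin{lemma}\label{lim}
Consider a sequence of triples $(\ep,N,h)$ with $\ep\to0$ and $N/|\log\ep|\to\infty$, where $h$ is a density and $D(h)$ is bounded. Let $\nu_\ep$ be the measure with density $\bar h=N^{-1}\sum_{n<N}P^nh$. Then every weak limit $\nu$ of $\nu_\ep$ is a convex combination of measures $\nu_\pi$ with $\pi$ self-supporting.
\end{lemma}

\pf By Lemma \ref{sum}, $D(\bar h)\le C$ eventually. Also $|\nu_\ep(F_\ep^{-1}E)-\nu_\ep(E)|\le1/N$ for every Borel set $E$, so $\nu$ is $F_0$-invariant.

Partition $X^d$ into the sets
$$X_\pi=\{x:\ x_i=\pi_i\text{ for }i\in S,\ \ x_j\notin W\text{ for }j\notin S\}.$$
The bound on $\var_v\bar h$ shows that the projection of $\nu|_{X_\pi}$ to the coordinates outside $S$ is absolutely continuous. Hence $F_0$ maps $\nu$-almost all of $X_\pi$ into $X_\pi$, and each restriction is invariant. A product of copies of $f$ has only one acim, so $\nu=\sum_\pi p_\pi\nu_\pi$.

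Suppose that $\pi$ is not self-supporting. By symmetry we may assume that $c=\pi_i$ is a peak and $b_i\le0$. We must show that $p_\pi=0$.

Let $M(\rho)=\nu_\ep\{|x_i-c|\le\rho\}$ and $I=\{|x_i-c|\le R\ep\}$. The density of $x_i$ under $\nu_\ep$ is at most $C/\ep$ everywhere. It is at most $C$ near the preimages of $c$ other than $c$, since these are not weak points. By (\ref{escape}),
$$M(\lambda_1\rho)\le M(\rho)+C\rho+1/N$$
for $R\ep\le\rho\le\rho_0$, with $\rho_0$ a small constant. Summing over $O(|\log\ep|)$ scales gives
\begin{equation}\label{annulus}
M(\rho)-\nu_\ep(I)\le C\rho+o(1).
\end{equation}
In the same way, the mass entering $I$ in one step is at most $C\ep$, so the mass leaving it is at most $C\ep+1/N$. Thus, for fixed $T$,
\begin{equation}\label{exit}
\nu_\ep(I\setminus F_\ep^{-T}I)\to0 .
\end{equation}

Put $g=\sum_{j\notin S}\gamma_{ij}$ and $s_-=f'(c-)$. Suppose first that $|b_i|+g>0$. Let $z$ be the $T$-th preimage of $c-\delta$ along the branch just to the left of $c$. By (\ref{dist}), $c-f^nz\ge s_-^{n-T}/C$ for $n\le T$. Let $O$ be a small neighbourhood of the point with coordinates $\pi_j$ on $S$ and $z$ elsewhere. On $O\cap I$, up to time $T$, the variable $y=(x_i-c)/\ep$ follows with arbitrarily small error the recursion
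$$y_{n+1}=\tau_c(y_n)+b_i+g(f^{n+1}z-c).$$
All three terms are nonpositive. So, for every $y_0$,
$$|y_T|\ge\sum_{n<T}s_-^{T-1-n}\bigl(|b_i|+g(c-f^{n+1}z)\bigr)\ge T(|b_i|+g/C).$$
Choose $T$ so that this exceeds $R+1$, and then choose $O$. By (\ref{exit}), $\nu_\ep(O\cap I)\to0$. By (\ref{annulus}), $\nu(O\cap\{|x_i-c|<\rho\})\le C\rho$ for all small $\rho$. Hence $p_\pi\nu_\pi(O)=0$. Since $\mu$ has full support, $p_\pi=0$.

If $b_i=g=0$, the limiting recursion is $y_{n+1}=\tau_c(y_n)$ near the whole set $\{x_j=\pi_j,\ j\in S\}$. Given $\zeta>0$, there are therefore a time $T$ and a neighbourhood $O$ of this set such that all points of $O\cap I$ with $|y_0|\ge\zeta$ lie outside $I$ at time $T$. The points with $|y_0|<\zeta$ have mass at most $C\zeta$. As before, we obtain $p_\pi\le C\zeta$, and so $p_\pi=0$. \eop

\noindent{\bf Proof of Theorem \ref{limits}.}
For fixed $\ep$, Lemma \ref{sum} shows that the Ces\`aro averages of the images of a density of bounded variation have an $L^1$ limit point. It is invariant and satisfies $D\le A$. Approximating an arbitrary invariant density by densities of bounded variation, and using lower semicontinuity of $D$, we see that it too satisfies $D\le A$. Lemma \ref{lim} now applies with $\bar h=h$. \eop

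\noindent{\bf Proof of Theorem \ref{stable}.}
Take two sequences of densities $h,h'$ as in Lemma \ref{lim}, with the same $\ep$ and $N$. We first show that
\begin{equation}\label{forget}
\|P^N(h-h')\|\to0 .
\end{equation}
Given $\eta>0$, choose a Lipschitz function $0\le\chi\le1$ which vanishes near the hyperplanes $x_i\in W$ and has $\int(1-\chi)h_0<\eta$. By Lemma \ref{lim}, the averages of $P^nh$ and of $P^nh'$ over $n<N/2$ converge weakly to $\mu^{\otimes d}$. By Lemma \ref{sum} and Markov's inequality, there is eventually some $n<N/2$ with
$$\int(1-\chi)P^n(h+h')\le6\eta,\qquad D(P^nh)+D(P^nh')\le C .$$
The variations of $\chi P^nh$ and $\chi P^nh'$ are then bounded by a constant $C_\chi$. On the compact set $\{\var g\le C_\chi\}$ we have $\|P_0^pg-h_0\int g\|<\eta$ for some fixed $p$. On the same set, $\|P^pg-P_0^pg\|\to0$ uniformly, by Lemma \ref{onestep}. So $P^{n+p}h$ and $P^{n+p}h'$ are eventually within $14\eta$ of $h_0$. Since $P$ does not increase the $L^1$ norm, (\ref{forget}) follows.

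Apply (\ref{forget}) to the normalized positive and negative parts of a function $g$ with $\int g=0$. Arguing by contradiction, we find $K\ge4A$ such that, for all small $\ep$ and $N=\lceil K|\log\ep|\rceil$,
$$D(g)\le40A\|g\|\ \Longrightarrow\ \|P^Ng\|\le\|g\|/4 .$$
For any $g$ of bounded variation with zero integral, Lemma \ref{sum} gives $n\in[N,2N)$ with
$$D(P^ng)\le D(g)/4+2A\|g\| .$$
At this time the norm $D+8A\|\cdot\|$ has been at least halved. If $D(g)\le40A\|g\|$, this follows from the preceding implication. Otherwise it follows from $\|P^ng\|\le\|g\|$. Iterating, we obtain
$$\|P^ng\|\le C2^{-n/(2N)}\var g\qquad(n\ge0).$$
Taking $g=Ph_0-h_0$ shows that $P^nh_0$ converges to an invariant density $h_\ep$. As shown above, $\var h_\ep\le A/\ep$ and $D(h_\ep)\le A$. The halving argument applied to $g=h-h_\ep$, for which $D(g)\le C\var h$, gives the first estimate of the theorem. Convergence for all densities follows by approximation. Finally, $\|Ph_0-h_0\|\le C\ep$, so
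$$\|h_\ep-h_0\|\le Cn\ep+C2^{-n/(2N)} .$$
Choosing $n=\lceil2N\log_2(1/\ep)\rceil$ gives the second estimate. \eop

\section{Localization in CML with a strongly connected graph}

The next lemma extends the two-node construction of \cite{B}. It does not use nondegeneracy.

\begin{lemma}\label{trap}
If $\pi$ is a self-supporting pattern defined on all nodes, and $\kappa(\pi_i)>1$ for every $i$, then the CML is localized.
\end{lemma}

\pf In the coordinates $y_i=(x_i-\pi_i)/\ep$, the map $F_\ep$ converges uniformly on compact sets to the product of the maps $y\mapsto\tau_{\pi_i}(y)+b_i$. It suffices to find, for each factor, a compact interval mapped into its interior.

By symmetry, let $\pi_i$ be a peak. Put $s_\pm=|f'(\pi_i\pm)|$ and $b=b_i>0$. The inequality $\kappa(\pi_i)>1$ means $(s_--1)(s_+-1)<1$. So we can choose $q>b$ and $p$ with
$$s_+q-b<p<\frac b{s_--1}.$$
The image of $[-p,q]$ is $[\min(b-s_-p,\,b-s_+q),\,b]$, which lies in $(-p,q)$. \eop

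For a nondegenerate pair the resulting box carries an acim, obtained by averaging the images of a density supported in it.

It remains to decide when patterns exist. With two labels this is a known partition problem for digraphs, and its relation to even cycles is also known; see \cite{BBHY}. We include the short argument.

\begin{lemma}\label{graph}
For any graph, the existence of a nonempty self-supporting pattern implies $(*)$. For a strongly connected graph, $(*)$ implies the existence of a self-supporting pattern defined on all nodes.
\end{lemma}

\pf A node with the smallest label has $b_i\ge0$, so in a self-supporting pattern that label is a peak $c$. Likewise the largest label is a valley $c'$, and $c<c'$. If no other label occurs, every node of $S$ has an input in $S$ with the opposite label. Following such inputs until a node repeats gives an even directed cycle. This proves $(*)$.

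Conversely, assume $(*)$ and strong connectivity. If there is an even cycle, label it alternately by $c$ and $c'$. Label the other nodes in order of their distance from the cycle, giving each the label opposite to that of an input nearer to the cycle. This pattern is self-supporting.

If there is no even cycle, there is a weak point $c''\in(c,c')$, and by symmetry we take it to be a peak. Label node $1$ by $c'$, and label the other nodes as before, in order of their distance from node $1$. By the first paragraph this two-valued pattern is not self-supporting. Only node $1$ can fail, so all its inputs carry the label $c'$. Change the label of node $1$ to $c''$. Then $b_1>0$. Every other node has one of the extreme labels $c,c'$ and an input with a different label, so its $b_i$ has the required sign. \eop

Theorem \ref{main} follows from Lemmas \ref{trap} and \ref{graph} and Theorem \ref{stable}. Corollary \ref{cor} follows in the same way, using Remark \ref{rem}(a).

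As an example, let $f$ interpolate linearly between the points
$$(0,1),\ (\tfrac1{12},0),\ (\tfrac14,\tfrac14),\ (\tfrac5{12},0),\ (\tfrac7{12},1),\ (\tfrac34,\tfrac34),\ (\tfrac{11}{12},1),\ (1,0).$$
Its only periodic singular points are the peak $1/4$ and the valley $3/4$, both with slopes $\pm3/2$ and $\kappa=4/3$. All slopes exceed $1$ in modulus, so some image of any interval contains a turning point. A later image contains $0$ or $1$, and then grows to cover $X$. Thus Corollary \ref{cor}(b) applies. For this map and any positive weights, every connected undirected network and every one-way ring of even length is localized. On a one-way ring of odd length, the SBR measure is unique for small $\ep$ and lies within $O(\ep\log^2\ep)$ of $\mu^{\otimes d}$.

\end{document}
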